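\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Caps}{\operatorname{Cap}_s}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Mixed fractional eigenvalues: sharp bounds and limits]{Mixed Eigenvalue Problems for the Fractional Laplacian: Sharp Bounds and Limit Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1(D)$ be the first eigenvalue of $(-\Delta)^s$, $0<s<1$, in a bounded open set $\Omega$, with the Dirichlet condition on $D\subset\Omega^c$ and the nonlocal Neumann condition on $\Omega^c\setminus D$. For a class of sets containing the Lipschitz domains, we determine both $\lambda_1(\Omega^c)-\lambda_1(D)$ and $\lambda_1(D)$ up to constant factors, uniformly in $D$. The criterion of Leonori, Medina, Peral, Primo and Soria for $\lambda_1(D_k)\to\lambda_1(\Omega^c)$ is shown to need no regularity of $\Omega$. Their criterion for $\lambda_1(D_k)\to0$, known for $s<1/2$, holds in a Lipschitz domain if and only if $s\le1/2$. We also find all the limits of sequences of mixed problems: they are exactly the nonlocal Robin problems with an additional capacitary measure on $\partial\Omega$.
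\end{abstract}
\maketitle

\section{Introduction}

In \cite{LMPPS}, T. Leonori, M. Medina, I. Peral, A. Primo and F. Soria study the problem
\begin{equation}\label{prob}
\left\{\begin{array}{rcll}
(-\Delta)^su&=&\lambda_1(D)u&\text{in }\Omega,\\
u&=&0&\text{in }D,\\
\mathcal N_su&=&0&\text{in }N,
\end{array}\right.
\end{equation}
a nonlocal version of the mixed problems of Denzler \cite{D1,D2} and of Colorado and Peral \cite{CP}. Here $0<s<1$, $\Omega\subset\R^n$ is a nonempty bounded open set, $D\subset\Omega^c$ and $N=\Omega^c\setminus D$. If $K(x,y)=a_{n,s}|x-y|^{-n-2s}$ denotes the kernel of $(-\Delta)^s$, then
$$\mathcal N_su(x)=\int_\Omega K(x,y)(u(x)-u(y))\,dy$$
is the normal derivative of Dipierro, Ros-Oton and Valdinoci \cite{DRV}. Put $Q=\R^{2n}\setminus(\Omega^c)^2$ and
$$\E(u,v)=\frac12\iint_Q K(x,y)(u(x)-u(y))(v(x)-v(y))\,dxdy,\qquad \E(u)=\E(u,u).$$
Let $X$ be the space of measurable $u:\R^n\to\R$ with $\E(u)+\int_\Omega u^2<\infty$, and let $X_D=\{u\in X:u=0\text{ a.e. in }D\}$. Then
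$$\lambda_1(D)=\inf\{\E(u):u\in X_D,\ \|u\|_{L^2(\Omega)}=1\}.$$
Following \cite{LMPPS}, we say that sets $A_k$ \emph{diffuse to zero} if $|A_k\cap B_R|\to0$ for every $R>0$. The main results of that paper are the following.

\begin{Theorem}[\cite{LMPPS}, Theorems 1.4, 5.1 and 5.2]\label{old}
Let $\Omega$ be a $C^{1,1}$ domain, and let $D_k,N_k$ be disjoint open subsets of $\Omega^c$ which cover it up to a null set.
\begin{itemize}
\item[(i)] $\lambda_1(D_k)\to\lambda_1(\Omega^c)$ if and only if the $N_k$ diffuse to zero.
\item[(ii)] For $s<1/2$, $\lambda_1(D_k)\to0$ if and only if the $D_k$ diffuse to zero.
\end{itemize}
\end{Theorem}

For $s\ge1/2$ they show that diffusion of the $D_k$ is necessary for $\lambda_1(D_k)\to0$, and that a sufficient condition is
\begin{equation}\label{condC}
\int_{D_k}I\,dx\to0,\qquad\text{where}\quad I(x)=\int_\Omega K(x,y)\,dy.
\end{equation}
The behavior of general Dirichlet sets approaching $\partial\Omega$ is left open. The restriction $s<1/2$ is also present in the later work \cite{GMS} on $-\Delta+(-\Delta)^s$.

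We replace both parts of Theorem \ref{old} by two-sided estimates valid for all $s\in(0,1)$, and we describe the limit of an arbitrary sequence of configurations. From now on $D,D_k$ are any measurable subsets of $\Omega^c$, and $N,N_k$ are their complements in $\Omega^c$. We write $\Lambda=\lambda_1(\Omega^c)$. Unless otherwise indicated, the constants $c,C$ and those implicit in $\asymp$ depend only on $\Omega$ and $s$.

We begin with the exact range of validity of part (i).

\begin{Theorem}\label{T0}
Let $\Omega$ be any bounded open set. If the $N_k$ diffuse to zero, then $\lambda_1(D_k)\to\Lambda$. The converse holds for all sequences if and only if $I<\infty$ a.e. in $\Omega^c$.
\end{Theorem}

The last condition holds when $|\partial\Omega|=0$, which is automatic if there are open sets $D_k,N_k$ as in Theorem \ref{old}. For the quantitative results we use a mild geometric condition, satisfied by all Lipschitz domains and by fractal ones such as the von Koch snowflake.

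\begin{Definition}
We call $\Omega$ a \emph{corkscrew set} if there is $c_0>0$ such that, for all $\xi\in\partial\Omega$ and $0<r\le1$, both $B_r(\xi)\cap\Omega$ and $B_r(\xi)\setminus\Omega$ contain a ball of radius $c_0r$.
\end{Definition}

Let $\varphi\ge0$ be a minimizer for $\Lambda$, with $\|\varphi\|_{L^2(\Omega)}=1$, and consider the measures
$$d\omega=\frac{(\mathcal N_s\varphi)^2}{I}\chi_{\Omega^c}\,dx,\qquad d\nu=\frac{dx}{(1+|x|)^{n+2s}}.$$
Sets $A_k$ diffuse to zero exactly when $\nu(A_k)\to0$. Our main result on Neumann sets is the following.

\begin{Theorem}\label{T1}
Let $\Omega$ be a corkscrew set. For every $D$,
\begin{equation}\label{main1}
\omega(N)\le\lambda_1(\Omega^c)-\lambda_1(D)\le C\,\omega(N).
\end{equation}
If $\Omega$ is of class $C^{1,1}$, then
\begin{equation}\label{main2}
\lambda_1(\Omega^c)-\lambda_1(D)\asymp\int_N\frac{dx}{(1+|x|)^{n+2s}}.
\end{equation}
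\end{Theorem}

So in a smooth domain neither the shape of $N$ nor its closeness to $\partial\Omega$ affects the order of the gap. For a Neumann layer of width $\eps$ around $\Omega$, the argument of \cite{LMPPS} yields the bound $C\eps^{1-s}$, while the true order is $\eps$.

To deal with Dirichlet sets we use the Bessel capacity
$$\Caps(E)=\inf\{\|v\|_{H^s(\R^n)}^2:v\ge1\text{ a.e. in a neighborhood of }E\},$$
where $\|v\|_{H^s}=\|(1-\Delta)^{s/2}v\|_{L^2}$.

\begin{Theorem}\label{T2}
Let $\Omega$ be a corkscrew set. For every $D$,
\begin{equation}\label{main3}
\lambda_1(D)\asymp\gamma(D):=\inf_{E\text{ open}}\Big\{\Caps(E)+\int_{D\setminus E}I\,dx\Big\}.
\end{equation}
Moreover, the equivalence
\begin{equation}\label{equiv}
\lambda_1(D_k)\to0\iff\text{the $D_k$ diffuse to zero}
\end{equation}
holds for all sequences if and only if $\Caps(\partial\Omega)=0$. For a Lipschitz domain this means $s\le1/2$.
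\end{Theorem}

Thus, for every $s$, condition \eqref{condC} becomes necessary and sufficient once we are allowed to discard sets of vanishing capacity.

We turn to general sequences. A \emph{Robin pair} $(\theta,\mu)$ consists of a measurable function $\theta:\R^n\setminus\Ob\to[0,1]$ and a nonnegative Borel measure $\mu$ on $\partial\Omega$, possibly infinite, which vanishes on sets of zero capacity. To it we associate the energy
\begin{equation}\label{robin}
\E(u)+\int_{\R^n\setminus\Ob}\frac{\theta}{1-\theta}\,Iu^2\,dx+\int_{\partial\Omega}u^2\,d\mu,
\end{equation}
with $0\cdot\infty=0$, and its eigenvalues $\lambda_j(\theta,\mu)$ in $L^2(\Omega)$; see Section \ref{S3}. The corresponding exterior condition is $(1-\theta)\mathcal N_su+\theta Iu=0$, and problem \eqref{prob} is the pair $(\chi_D,0)$. We say that $D_k$ \emph{converges to} $(\theta,\mu)$ if $\chi_{D_k}\to\theta$ weakly$^*$ in $L^\infty$ and the resolvents converge in the operator norm of $L^2(\Omega)$. This implies $\lambda_j(D_k)\to\lambda_j(\theta,\mu)$ for every $j$.

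\begin{Theorem}\label{T3}
Let $\Omega$ be a corkscrew set. Every sequence $D_k$ has a subsequence converging to a Robin pair. Conversely, every Robin pair is the limit of a sequence of finite unions of open cubes.
\end{Theorem}

In a Lipschitz domain with $s\le1/2$ we necessarily have $\mu=0$, so the spectrum is a weakly$^*$ continuous function of $\chi_D$. For $s>1/2$, sets that diffuse to zero can produce any boundary term. In particular we can say exactly how \eqref{equiv} fails. Let
$$\lambda_*=\min\{\E(u):u\in X,\ \|u\|_{L^2(\Omega)}=1,\ u=0\text{ quasi-everywhere on }\partial\Omega\}.$$

\begin{Corollary}\label{range}
Let $\Omega$ be a corkscrew set. The limits of $\lambda_1(D_k)$ along sequences $D_k$ that diffuse to zero fill exactly the interval $[0,\lambda_*]$. One always has $\lambda_*<\lambda_1(\Omega^c)$, and $\lambda_*>0$ if and only if $\Caps(\partial\Omega)>0$.
\end{Corollary}

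Several ideas used below come from elsewhere. Comparing eigenvalues with capacities goes back to Maz'ya \cite{M}; for the Laplacian with a shrinking Dirichlet or Neumann region, precise asymptotics are in \cite{FNO1,FNO2}. The condition $\Caps(\partial\Omega)=0$ is the one found by Bogdan, Burdzy and Chen \cite{BBC} for the regional fractional Laplacian; see \cite{BFS} for the form $\E$ on a half-line. Nonlocal Robin conditions are studied in \cite{A,CW}. Theorem \ref{T3} is a counterpart of the theory of relaxed Dirichlet problems of Dal Maso and Mosco \cite{DM}. Its first half adapts the torsion function method of Dal Maso and Garroni \cite{DG}; see \cite{L} for capacitary measures inside $\Omega$ in the fractional setting.

Section \ref{S2} contains the functional setting and Section \ref{S3} the basic properties of the problems. Theorems \ref{T0} and \ref{T1} are proved in Section \ref{S4}, Theorem \ref{T2} in Section \ref{S5}, and Theorem \ref{T3} and Corollary \ref{range} in Section \ref{S6}.

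\section{Functional setting and preliminary results}\label{S2}

With the product $\langle u,v\rangle=\E(u,v)+\int_\Omega uv$ and its norm $\|\cdot\|$, $X$ is a separable Hilbert space \cite{DRV}. It contains the bounded Lipschitz functions, and $H^s(\R^n)$ is continuously embedded in it. Truncations decrease $\E$, and $\|uv\|\le\|u\|_\infty\|v\|+\|v\|_\infty\|u\|$. We write $u_\Omega$ for the mean of $u$ in $\Omega$, $d(x)=\operatorname{dist}(x,\partial\Omega)$, and
$$X_0=X_{\Omega^c}\subset H^s(\R^n),\qquad Y=\{g\in X:g=0\text{ a.e. in }\Omega\}.$$
In $\Omega^c$ we have $I\le Cd^{-2s}$. Where $d\ge\delta$, $I$ is comparable to $(1+|x|)^{-n-2s}$, with constants depending on $\delta$. If $I<\infty$ a.e., we set $Pu(x)=I(x)^{-1}\int_\Omega K(x,y)u(y)\,dy$. Then $Y=L^2(\Omega^c,I\,dx)$ and
\begin{equation}\label{Y}
\|g\|^2=\int_{\Omega^c}Ig^2,\qquad\langle u,g\rangle=\E(u,g)=\int_{\Omega^c}I(u-Pu)g\qquad(u\in X,\ g\in Y).
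\end{equation}

\begin{Lemma}\label{poinc}
For any bounded open $\Omega$ and $u\in X$, we have $\int_{\R^n}(u-u_\Omega)^2d\nu\le C\E(u)$. The embedding $X\subset L^2(\nu)$ is continuous and the restriction $X\to L^2(\Omega)$ is compact.
\end{Lemma}

\begin{proof}
The first two assertions follow from Jensen's inequality, since $K(x,y)\ge c(1+|x|)^{-n-2s}$ for $y\in\Omega$. Let $T_\eps u(y)$ be the mean of $u$ in $B_\eps(y)$. Then $T_\eps:L^2(\nu)\to L^2(\Omega)$ is Hilbert--Schmidt, and $\int_\Omega(u-T_\eps u)^2\le C\eps^{2s}\E(u)$. So the restriction is a norm limit of compact operators.
\end{proof}

In particular $\lambda_1(D)$ is attained by a nonnegative function. Clearly $0\le\lambda_1(D)\le\Lambda$.

\begin{Lemma}\label{cork}
Let $\Omega$ be a corkscrew set.
\begin{itemize}
\item[(i)] There is $\alpha>0$ such that $|\{x\in B_r(\xi):d(x)<\eps r\}|\le C\eps^\alpha r^n$ for $\xi\in\partial\Omega$ and $r,\eps\in(0,1]$. In particular $|\partial\Omega|=0$.
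\item[(ii)] $I\asymp d^{-2s}$ in $\Omega^c\cap\{0<d\le1\}$.
\item[(iii)] Every $u\in X$ is a sum $v+g$, with $v\in H^s(\R^n)$, $g\in Y$ and $\|v\|_{H^s}+\|g\|\le C\|u\|$.
\end{itemize}
\end{Lemma}

\begin{proof}
There is $j$ such that every cube of side at most $2$ has a dyadic subcube of generation $j$ whose distance to $\partial\Omega$ exceeds its side. Remove it and repeat in the other subcubes. After $i$ steps a fraction $(1-2^{-jn})^i$ of the volume is left, which gives (i). For (ii), integrate over an interior ball of radius $c_0d(x)$ next to the boundary point closest to $x$.

Since $|\Omega\cap B_r(x)|\ge cr^n$ for $x\in\Ob$ and $r\le1$, there is a bounded extension operator $H^s(\Omega)\to H^s(\R^n)$, where $H^s(\Omega)$ has the Gagliardo norm \cite[Chapter V]{JW}. For (iii), let $v$ be the extension of $u|_\Omega$ and $g=u-v$.
\end{proof}

We recall from \cite[Chapter 6]{AH} that $v\in H^s(\R^n)$ has Lebesgue points outside a set of zero capacity, that its precise representative $v^*$ is quasi-continuous, and that $\Caps(\{v^*\ge t\})\le t^{-2}\|v\|^2_{H^s}$ for $t>0$. The boundary of a Lipschitz domain has zero capacity exactly when $s\le1/2$ \cite[Section 5.1]{AH}.

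Define $\operatorname{cap}$ in the same way as $\Caps$, with $X$ in place of $H^s(\R^n)$. We call a set \emph{polar} if $\operatorname{cap}$ vanishes on it. From now on ``quasi-continuous'' and ``quasi-everywhere'' (q.e.) refer to $\operatorname{cap}$.

\begin{Lemma}\label{pot}
Let $\Omega$ be a corkscrew set. Then $(\E,X)$ is a regular Dirichlet form on $L^2(\R^n,\nu)$. A set $A\subset\R^n\setminus\Ob$ is polar if and only if $|A|=0$, and a set $A\subset\Ob$ is polar if and only if $\Caps(A)=0$. Quasi-continuous representatives of functions in $X_0$ vanish q.e. in $\Omega^c$.
\end{Lemma}

\begin{proof}
The form is closed by Lemma \ref{poinc}. Since $C_c^\infty(\R^n\setminus\Ob)$ is dense in $Y$, Lemma \ref{cork}(iii) shows that $C_c^\infty(\R^n)$ is dense in $X$. Next, $c\nu\le\operatorname{cap}\le C\Caps$, and $\operatorname{cap}(O)\le\int_OI$ for open $O\subset\R^n\setminus\Ob$. This settles the case $A\subset\R^n\setminus\Ob$.

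Let $A\subset\Ob$, let $u\ge1$ a.e. near $A$, and write $u=v+g$ as in Lemma \ref{cork}. Since $\Omega$ has positive lower density at each point of $A$, we have $v^*\ge1$ at all Lebesgue points in $A$. Hence $\Caps(A)\le C\operatorname{cap}(A)$. In the same way, if $v\in X_0$ then $v^*=0$ at all Lebesgue points in $\Omega^c$.
\end{proof}

We can therefore use the following facts from \cite[Sections 2.1 and 2.2]{FOT}. Each $u\in X$ has a quasi-continuous Borel representative, which we always choose. Inequalities between such functions that hold a.e. in an open set hold q.e. there. Convergent sequences in $X$ have subsequences that converge q.e. Finally, a positive bounded linear functional on $X$ has the form $v\mapsto\int v\,d\sigma$, where $\sigma$ is a Radon measure that vanishes on polar sets.

\section{The mixed and Robin problems: basic properties}\label{S3}

In this section $\Omega$ is a corkscrew set. We identify a Robin pair with the measure $m=\frac{\theta}{1-\theta}I\,dx+\mu$ on $\Omega^c$. It vanishes on polar sets, so $X_m=X\cap L^2(m)$ is a Hilbert space. For $f\in L^2(\Omega)$, let $R_mf$ be the unique $u\in X_m$ such that
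\begin{equation}\label{res}
\langle u,v\rangle+\int uv\,dm=\int_\Omega fv\qquad\text{for all }v\in X_m.
\end{equation}
As an operator on $L^2(\Omega)$, the resolvent $R_m$ is compact, self-adjoint and positive, and its eigenvalues are $(1+\lambda_j(\theta,\mu))^{-1}$. We call $w_m=R_m1$ the \emph{torsion function}, and write $w_D$ for that of $(\chi_D,0)$.

\begin{Lemma}\label{sub}
Let $f\ge0$ and $u=R_mf$. Then $u\ge0$, $u=(1-\theta)Pu$ a.e. in $\Omega^c$, and the functional $v\mapsto\int_\Omega fv-\langle u,v\rangle$ is positive on $X$ and zero on $X_0$. Moreover $0\le w_m\le1$, and $|R_mf|\le w_m$ for every $f$ with $|f|\le1$.
\end{Lemma}

\begin{proof}
Let $J(v)=\frac12\|v\|^2-\int_\Omega fv$. Then $J(v_+)\le J(v)$, and $u$ is the unique minimizer of $J(v)+\frac12\int v^2dm$. Hence $u\ge0$. If $v\ge0$ and $t>0$, then $0\le(u-tv)_+\le u$, so that
$$J(u)\le J((u-tv)_+)\le J(u-tv).$$
Letting $t\to0$ we obtain the positivity of the functional. It is zero on $X_0$ by \eqref{res} and Lemma \ref{pot}.

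The identity $u=(1-\theta)Pu$ is clear where $\theta=1$. Elsewhere it follows from \eqref{Y}, by testing with functions of $Y$ that vanish outside $\{\theta\le1-\delta\}$. For $f=1$, replacing $v$ by $\min(v,1)$ decreases the functional being minimized, so $w_m\le1$. Finally, $R_m(1\pm f)\ge0$ if $|f|\le1$.
\end{proof}

By Lemma \ref{pot} and \cite[Theorem 4.4.3]{FOT}, $X_0$ is the closure of $C_c^\infty(\Omega)$, so $\Lambda$ is the usual Dirichlet eigenvalue. It is well known that $\Lambda$ is simple and that $\varphi$ is bounded, and continuous and positive in $\Omega$; see for instance \cite{BP}. Set
$$\Phi=-\mathcal N_s\varphi=I\,P\varphi>0,\qquad\ell(v)=\Lambda\int_\Omega\varphi v-\E(\varphi,v).$$
Lemma \ref{sub}, with $\theta=1$ and $f=(\Lambda+1)\varphi$, shows that $\ell$ is positive and vanishes on $X_0$. If $v\ge0$ in $\Omega^c$, then $v_-\in X_0$. Together with \eqref{Y}, this gives
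\begin{equation}\label{ell}
\ell(v)\ge0\quad\text{if }v\ge0\text{ a.e. in }\Omega^c,\qquad\ell(g)=\int_{\Omega^c}\Phi g\quad\text{if }g\in Y.
\end{equation}

\section{Vanishing Neumann sets}\label{S4}

\begin{proof}[Proof of Theorem \ref{T0}]
Let $u_k$ be normalized minimizers for $\lambda_1(D_k)$. They are bounded in $X$, and every weak limit point $u$ has $\|u\|_{L^2(\Omega)}=1$. By lower semicontinuity, $\lambda_1(D_k)\to\Lambda$ if all such $u$ belong to $X_0$. This is the case when the $N_k$ diffuse to zero, because $\int_{\Omega^c}|u_k|\,d\nu\le C\nu(N_k)^{1/2}$.

Assume $I<\infty$ a.e. Since $\Phi^2\le I\int_\Omega K\varphi^2dy$, we have $\omega(\Omega^c)\le\Lambda$, so $g=\chi_N\Phi/I$ belongs to $Y$. Now $\varphi+g\in X_D$, and \eqref{Y} gives
\begin{equation}\label{lower}
\lambda_1(D)\le\E(\varphi+g)=\Lambda-\omega(N).
\end{equation}
The density of $\omega$ is positive a.e. in $\Omega^c$ and $\nu$ is finite. Hence $\omega(N_k)\to0$ implies $\nu(N_k)\to0$, and the converse follows.

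Assume instead that $I=\infty$ on a set of positive measure. Define $I_j$ and $P_j$ like $I$ and $P$, with the kernel $\min(K,j)$. By Egorov's theorem, $I_j\to\infty$ uniformly on a bounded set $Z\subset\Omega^c$ with $|Z|>0$. The operators $P_j:L^2(\Omega)\to L^2(Z)$ are compact and $\int_ZI_j(u-P_ju)^2\le\E(u)$. So the restriction $X\to L^2(Z)$ is compact. Choose $N_k\subset Z$ with $\chi_{N_k}\to\frac12\chi_Z$ weakly$^*$. Passing to the limit in $u_k=\chi_{N_k}u_k$ on $Z$, we get $u=u/2$ there. Thus $u\in X_0$ and $\lambda_1(D_k)\to\Lambda$, although the $N_k$ do not diffuse to zero.
\end{proof}

In the rest of the paper $\Omega$ is a corkscrew set. The upper bound in \eqref{main1} will follow from an estimate for the norm of $\ell$ on $X_D$. We first work in a single ball.

\begin{Lemma}\label{local}
Let $B=B_r(\xi)$, with $\xi\in\partial\Omega$ and $r\le1$.
\begin{itemize}
\item[(i)] If $f\in X$ vanishes outside $B$, then $\ell(f)^2\le C\omega(B)\big(\E(f)+r^{-2s}\int_Bf^2\big)$.
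\item[(ii)] If $A\subset B\setminus\Omega$ and $|A|\ge\tau r^n$ with $\tau>0$, then $\omega(B)\le C_\tau\omega(A)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put
$$\Psi=\int_\Omega\frac{\varphi(y)\,dy}{(r+|y-\xi|)^{n+2s}}\ge c,\qquad M=r^{n+2s}\Psi^2.$$

\emph{Step 1: $\varphi\le Cr^{2s}\Psi$ in $4B$.} By \eqref{ell}, $(-\Delta)^s\varphi\le\Lambda\|\varphi\|_\infty$ weakly in $\R^n$. The Poisson--Green formula for the ball $B_t(x)$ (see \cite{Bu}) gives, for any mollification $\tilde\varphi$ of $\varphi$,
$$\tilde\varphi(x)\le Ct^{2s}+C\int_{|z|>t}\frac{t^{2s}\,\tilde\varphi(x+z)}{(|z|^2-t^2)^s|z|^n}\,dz.$$
The mean of this kernel over $t\in(r,2r)$ is at most $Cr^{2s}(r+|z|)^{-n-2s}$. We take this mean, remove the mollification, and use $\Psi\ge c$.

\emph{Step 2: (i) holds with $M$ in place of $\omega(B)$.} Let $0\le\eta\le1$ be $r^{-1}$-Lipschitz, equal to $1$ in $2B$ and to $0$ outside $3B$. Testing the equation of $\varphi$ with $\eta^2\varphi$, we get
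$$\E(\eta\varphi)=\Lambda\int\eta^2\varphi^2+\frac12\iint K(x,y)\varphi(x)\varphi(y)(\eta(x)-\eta(y))^2\,dxdy.$$
For $x\in3B$ we have $\int K(x,y)\varphi(y)(\eta(x)-\eta(y))^2dy\le C\Psi$, by Step 1 for $y\in4B$ and by the definition of $\Psi$ for $y\notin4B$. Using symmetry and Step 1 again, $\E(\eta\varphi)\le CM$. Since $(1-\eta)\varphi$ vanishes in $2B$ and $f$ vanishes outside $B$,
$$\Big|\Lambda\int_\Omega\varphi f\Big|+|\E((1-\eta)\varphi,f)|\le C\Psi\int_B|f|\le CM^{1/2}\Big(r^{-2s}\int_Bf^2\Big)^{1/2}.$$
It remains to add $|\E(\eta\varphi,f)|\le CM^{1/2}\E(f)^{1/2}$.

\emph{Step 3: $\omega(B)\le CM\le C_\tau\omega(A)$.} For $f=\chi_{B\setminus\Omega}\Phi/I$ we have $\ell(f)=\E(f)=\omega(B)$, and $r^{-2s}\int f^2\le C\omega(B)$ by Lemma \ref{cork}(ii). So Step 2 gives the first inequality. By Lemma \ref{cork}(i), $d\ge c_\tau r$, and therefore $I\le C_\tau r^{-2s}$, on at least half of $A$. Also $\Phi\ge c\Psi$ in $B\setminus\Omega$. This gives the second inequality.

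Step 3 contains (ii). With $A=B\setminus\Omega$ it turns Step 2 into (i).
\end{proof}

\begin{Proposition}\label{key}
There is $\eps_0>0$ such that, if $\nu(N)\le\eps_0$, then
$$|\ell(u)|\le C\,\omega(N)^{1/2}\|u\|\qquad\text{for all }u\in X_D.$$
\end{Proposition}

\begin{proof}
Since $|\ell(u)|\le\ell(|u|)$, we may assume $u\ge0$. Fix $\kappa>0$ with $|B_r(\xi)\setminus\Omega|\ge2\kappa r^n$ for $\xi\in\partial\Omega$ and $r\le1$. Call such a ball \emph{heavy} if $|N\cap B_r(\xi)|>\kappa r^n$. For $\eps_0$ small, all heavy balls have radius less than $1/100$. Let $U$ be the union of their doubles. By Vitali's lemma there are disjoint heavy balls $B'_i$ with $U\subset\bigcup10B'_i$. Lemma \ref{local}(ii) gives
\begin{equation}\label{U}
\omega(U)\le\sum_i\omega(10B'_i)\le C\sum_i\omega(N\cap B'_i)\le C\omega(N).
\end{equation}
For $0<\eps<1/50$ define
$$\rho(x)=\max\Big\{\eps,\ \sup_{B_r(\xi)\text{ heavy}}(2r-|x-\xi|)\Big\},\qquad h=\rho+d.$$
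The function $\rho$ is $1$-Lipschitz, $\eps\le\rho\le1/50$, and $\rho=\eps$ outside $U$. No constant below depends on $\eps$.

\smallskip
\noindent\textbf{Claim.} $\displaystyle\int_{\{d\le1\}}u^2h^{-2s}\le C\|u\|^2$.
\smallskip

Let $y\in\Omega$ with $r=h(y)\le1$, and let $\xi$ be a closest boundary point. Then $\rho(\xi)\le r$, so $B_r(\xi)$ is not heavy, and $|D\cap B_{2r}(y)|\ge\kappa r^n$. Hence $\int_DK(x,y)\,dx\ge ch(y)^{-2s}$. As $u=0$ in $D$,
\begin{equation}\label{hardy}
\int_\Omega u^2h^{-2s}\le\int_\Omega u^2+C\int_\Omega\int_DK(x,y)(u(x)-u(y))^2\,dxdy\le C\|u\|^2.
\end{equation}
For $x\in\Omega^c$ with $0<d(x)\le1$, the set
$$A_x=\{y\in\Omega:|x-y|\le2d(x),\ c_0d(x)/2\le d(y)\le d(x)\}$$
has measure at least $cd(x)^n$, and $h\le3h(x)$ on it. Averaging over $A_x$,
$$\frac{u(x)^2}{h(x)^{2s}}\le C\int_{A_x}K(x,y)(u(x)-u(y))^2dy+\frac{C}{d(x)^n}\int_{A_x}\frac{u(y)^2}{h(y)^{2s}}\,dy.$$
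For fixed $y$, the integral of $d(x)^{-n}$ over $\{x:y\in A_x\}$ is at most $C$. Integrating in $x$ and using \eqref{hardy}, we obtain the claim.

By compactness and Vitali's lemma, there are finitely many balls $B_j=B_{r_j}(\xi_j)$, with $\xi_j\in\partial\Omega$ and $r_j=\rho(\xi_j)/10$, such that the $\frac1{10}B_j$ are disjoint and the $\frac12B_j$ cover $\partial\Omega$. In $2B_j$ we have $8r_j\le\rho\le12r_j$ and $d\le2r_j$. Consequently $h\asymp r_j$ there, the balls $2B_j$ have bounded overlap, and $2B_j\subset U\cup\{d\le\eps\}$.

Let $0\le\eta_j\le1$ be $r_j^{-1}$-Lipschitz, equal to $1$ in $B_j$ and to $0$ outside $2B_j$, and let $G=\Omega^c\setminus\bigcup B_j$. If $x\in G$ and a closest boundary point lies in $\frac12B_j$, then $d(x)\ge r_j/2$ and $\rho(x)\le12r_j+d(x)$. So $h\le26d$ in $G$. The claim and Lemma \ref{poinc} give $\int_GIu^2\le C\|u\|^2$. Thus $u\chi_G\in Y$ and
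\begin{equation}\label{good}
\ell(u\chi_G)=\int_{G\cap N}\Phi u\le C\omega(N)^{1/2}\|u\|.
\end{equation}
Next, write $\eta_j(x)u(x)-\eta_j(y)u(y)=\eta_j(y)(u(x)-u(y))+u(x)(\eta_j(x)-\eta_j(y))$. By symmetry it suffices to integrate over $x\in2B_j$, and we find $\E(\eta_ju)+r_j^{-2s}\int(\eta_ju)^2\le Ce_j$, where
$$e_j=\iint_{Q\cap(2B_j\times\R^n)}K(x,y)(u(x)-u(y))^2\,dxdy+\int_{2B_j}u^2h^{-2s}.$$
By the claim and the bounded overlap, $\sum e_j\le C\|u\|^2$. Lemma \ref{local}(i) now yields
\begin{equation}\label{bad}
\sum_j\ell(\eta_ju)\le C\sum_j\omega(2B_j)^{1/2}e_j^{1/2}\le C\big(\omega(U)+\omega(\{d\le\eps\})\big)^{1/2}\|u\|.
\end{equation}
Since $u\le u\chi_G+\sum\eta_ju$ in $\Omega^c$, \eqref{ell} shows that $\ell(u)$ is at most the sum of \eqref{good} and \eqref{bad}. As $\eps\to0$, $\omega(\{d\le\eps\})\to\omega(\partial\Omega)=0$, and \eqref{U} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
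The lower bound is \eqref{lower}. Fix $\Lambda'$ strictly between the first two Dirichlet eigenvalues. There is $\eps_1\in(0,\eps_0]$ such that, if $\nu(N)\le\eps_1$,
$$\E(v)\ge\Lambda'\int_\Omega v^2\qquad\text{for all }v\in X_D\text{ with }\int_\Omega v\varphi=0.$$
Otherwise the first paragraph of the proof of Theorem \ref{T0} would produce a normalized function in $X_0$, orthogonal to $\varphi$, with energy at most $\Lambda'$. For these $v$ we get
$$q(v):=\E(v)-\Lambda\int_\Omega v^2\ge\frac{\Lambda'-\Lambda}{\Lambda'+1}\|v\|^2.$$
Write a normalized minimizer for $\lambda_1(D)$ as $t\varphi+v$, with $|t|\le1$ and $v$ as above. By Proposition \ref{key},
$$\Lambda-\lambda_1(D)=2t\ell(v)-q(v)\le C\omega(N)^{1/2}\|v\|-c\|v\|^2\le C\omega(N).$$
If $\nu(N)>\eps_1$, then $\omega(N)\ge c$ and the upper bound is trivial. This proves \eqref{main1}.

If $\Omega$ is $C^{1,1}$, then $\varphi\asymp d^s$ in $\Omega$ \cite{CS,RS}. It follows that $\Phi\asymp d^{-s}$ where $d\le1$: use $\varphi(y)\le C|x-y|^s$ for the upper bound, and integrate over $A_x$ for the lower one. Where $d\ge1$ we have $\Phi\asymp I\asymp(1+|x|)^{-n-2s}$. Hence $\omega\asymp\nu$ on $\Omega^c$, which is \eqref{main2}.
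\end{proof}

\begin{remark}
The constant $1$ on the left of \eqref{main1} is optimal. Let the $N_k$ diffuse to zero inside $\{d\ge\delta\}$, and let $u_k\ge0$ be normalized minimizers. Then $u_k\to\varphi$ in $L^2(\Omega)$, so $Pu_k/P\varphi\to1$ uniformly where $d\ge\delta$. Therefore
$$(\Lambda-\lambda_1(D_k))\int_\Omega\varphi u_k=\ell(u_k)=\int_{N_k}\Phi\,Pu_k=(1+o(1))\,\omega(N_k).$$
\end{remark}

\section{Vanishing Dirichlet sets}\label{S5}

We write $L_\eps=\{x\in\R^n:d(x)<\eps\}$, and $D^\eps=L_\eps\setminus\Ob$ for the exterior layer of width $\eps$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $E$ be open, and let $v\in H^s(\R^n)$ satisfy $v\ge1$ a.e. in $E$. Put $\bar v=\min(v_+,1)$ and $f=\bar v+(1-\bar v)\chi_D$. Then $f=1$ in $D$ and, by \eqref{Y},
$$\|f\|^2\le C\|v\|_{H^s}^2+2\int_{D\setminus E}I.$$
If $\|f\|^2\le|\Omega|/4$, the test function $1-f$ gives $\lambda_1(D)\le4\|f\|^2/|\Omega|$. Otherwise $\lambda_1(D)\le\Lambda\le C\|f\|^2$. Hence $\lambda_1(D)\le C\gamma(D)$.

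Since $\gamma(D)\le\gamma(\Omega^c)<\infty$, it is enough to prove the reverse inequality when $\lambda_1(D)$ is small. By Lemma \ref{poinc}, a normalized minimizer $u$ then has $|\Omega|u_\Omega^2\ge1/2$, and $f=1-u/u_\Omega$ satisfies
\begin{equation}\label{f}
f=1\text{ in }D,\qquad c\,\nu(D)\le\|f\|^2\le C\lambda_1(D).
\end{equation}
Write $f=v+g$ as in Lemma \ref{cork}(iii). For $\delta>0$, the set $\{v^*\ge1/2\}$ lies in an open set $E$ with $\Caps(E)\le4\|v\|_{H^s}^2+\delta$. Since $g\ge1/2$ a.e. in $D\setminus E$, we have $\int_{D\setminus E}I\le4\|g\|^2$. Thus $\gamma(D)\le C\|f\|^2$, and \eqref{main3} follows.

By \eqref{f}, $\lambda_1(D_k)\to0$ always implies $\nu(D_k)\to0$. Suppose $\Caps(\partial\Omega)=0$ and $\nu(D_k)\to0$. For every open $E\supset\partial\Omega$ we have $\gamma(D_k)\le\Caps(E)+C_E\,\nu(D_k)$. Since $\Caps(E)$ can be taken arbitrarily small, $\lambda_1(D_k)\to0$.

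Finally, if $u\in X_{D^\eps}$, then $u\chi_{\Omega^c}\in Y$ and so $u\chi_\Omega\in X_0$. The latter function coincides with $u$ a.e. in the open set $L_\eps$. By Lemma \ref{pot}, $u=0$ q.e. on $\partial\Omega$. Together with \eqref{lower}, this gives
\begin{equation}\label{star}
\lambda_*\le\lambda_1(D^\eps)<\Lambda\qquad\text{for all }\eps>0.
\end{equation}
The minimum defining $\lambda_*$ is attained, by Lemma \ref{poinc}, and only constants have zero energy. So $\lambda_*>0$ exactly when $\Caps(\partial\Omega)>0$. In that case the layers $D^{1/k}$, whose measures tend to zero, violate \eqref{equiv}.
\end{proof}

When \eqref{equiv} holds in a Lipschitz domain, the rate can be made explicit.

\begin{Corollary}
Let $\Omega$ be Lipschitz. If $s<1/2$, then $\lambda_1(D)\asymp\int_DI$. If $s=1/2$, then $\lambda_1(D)\le C/|\log\nu(D)|$ whenever $0<\nu(D)\le1/2$, and this order is attained by the layers $D^\eps$ as $\eps\to0$.
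\end{Corollary}

\begin{proof}
For $s<1/2$, Hardy's inequality $\int_{\Omega^c}v^2d^{-2s}\le C\|v\|^2_{H^s}$ \cite[Section 1.4.4]{G} gives $\int_{E\setminus\Omega}I\le C\Caps(E)$. Hence $\gamma(D)\asymp\int_DI$.

Let $s=1/2$, and let $G_1$ be the kernel of $(1-\Delta)^{-1/2}$. It is positive, and near the origin it is comparable to $|x|^{1-n}$, or to $\log(1/|x|)$ if $n=1$. For $x\in L_\eps$ and $r\le1$ we have $|L_\eps\cap B_r(x)|\asymp r^{n-1}\min(r,\eps)$. Summing over dyadic radii, $G_1*\chi_{L_\eps}\asymp\eps|\log\eps|$ in $L_\eps$, for $\eps\le3/4$. Thus, for open $A\subset L_\eps$,
$$\|G_1*\chi_A\|_{H^s}^2=\int_AG_1*\chi_A\le C|A|\,\eps|\log\eps|.$$
Taking $A=L_\eps$ we get $\Caps(L_\eps)\le C/|\log\eps|$. So $\gamma(D)\le C/|\log\eps|+C\nu(D)/\eps$, and we choose $\eps=\nu(D)^{1/2}$.

On the other hand, $v\ge1$ in $A$ implies $|A|\le(v,G_1*\chi_A)_{H^s}$, so $\Caps(A)\ge c|A|/(\eps|\log\eps|)$. If an open set $E$ covers half of $D^\eps$, this gives $\Caps(E)\ge c/|\log\eps|$. If it does not, then $\int_{D^\eps\setminus E}I\ge c$. Since $\nu(D^\eps)\asymp\eps$, the proof is complete.
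\end{proof}

\begin{remark}
For $n\ge2$ and $r\le1$ one has $\Caps(B_r)\le Cr^{n-2s}$. Hence $\lambda_1(D)\le C(\operatorname{diam}D)^{n-2s}$ for all $s$. This removes from \cite[Corollary 5.7]{LMPPS} the convexity of $\Omega$, the restriction to balls, and the condition $s<3/4$ in the plane.
\end{remark}

\section{General sequences: the limit problems}\label{S6}

Let $\W$ be the set of $w\in X$ with $0\le w\le1$ for which the functional
$$\sigma_w(v)=\int_\Omega v-\langle w,v\rangle$$
is positive on $X$ and zero on $X_0$. By Lemma \ref{sub}, it contains all torsion functions. It is convex and closed, and it is bounded because $\sigma_w(w)\ge0$. So $\W$ is compact and metrizable in the weak topology.

We attach a Robin pair to each $w\in\W$. The functional $\sigma_w$ is a finite measure $\sigma$ on $\Omega^c$ that vanishes on polar sets. By \eqref{Y}, $\sigma=I(Pw-w)\,dx$ outside $\Ob$. If $t>0$ and $t(\Lambda+1)\varphi\le1$, then $z=(t\varphi-w)_+$ lies in $X_0$ and $\|z\|^2\le\langle t\varphi-w,z\rangle\le0$. Hence $w>0$ q.e. in $\Omega$, and $Pw>0$. For Borel sets $A\subset\Omega^c$ define
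$$m[w](A)=\begin{cases}\int_Aw^{-1}d\sigma&\text{if }A\cap\{w=0\}\text{ is polar},\\ \infty&\text{otherwise}.\end{cases}$$
By Lemma \ref{pot}, this is the measure of a Robin pair, with $\theta=1-w/Pw$. Every function of $X_{m[w]}$ vanishes q.e. on $\{w=0\}$.

\begin{Lemma}\label{uniq}
Let $w\in\W$ and $|f|\le1$. Suppose that $u\in X$, $|u|\le w$, and
\begin{equation}\label{wr}
\langle u,w\zeta\rangle-\langle w,u\zeta\rangle=\int_\Omega(fw-u)\zeta\qquad\text{for all bounded Lipschitz }\zeta.
\end{equation}
Then $u=R_{m[w]}f$. In particular, $w$ is the torsion function of $m[w]$.
\end{Lemma}

\begin{proof}
Put $m=m[w]$. Since $\int w^2dm=\int w\,d\sigma<\infty$, both $u$ and $w\zeta$ belong to $X_m$. Moreover
$$\langle w,u\zeta\rangle=\int_\Omega u\zeta-\int u\zeta\,d\sigma=\int_\Omega u\zeta-\int u\,w\zeta\,dm.$$
So \eqref{wr} says that \eqref{res} holds for $v=w\zeta$. It remains to show that the closure $V$ of these functions in $X_m$ is all of $X_m$. Being weakly closed, $V$ contains the $L^2(\nu)$ limit of any sequence of $V$ that is bounded in $X_m$.

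Let $v\in X_m$. Taking positive and negative parts, truncating, and multiplying by $\chi_{B_R}$ with $R$ large, we may assume that $0\le v\le1$ and that $v$ vanishes outside a ball. Choose open sets $O_j$ with $\operatorname{cap}(O_j)\to0$ such that, on the complement of $O_j$, $v$ and $w$ are continuous and $w>0$ wherever $v>0$. Choose $0\le z_j\le1$ with $z_j=1$ a.e. in $O_j$ and $\|z_j\|\to0$. The functions $v_j=(v-z_j-1/j)_+\le v$ are bounded in $X_m$ and tend to $v$ in $L^2(\nu)$. So it suffices to prove that $v_j\in V$.

The function $v_j$ vanishes a.e. outside the compact set $\{v\ge1/j\}\setminus O_j$, on which $w\ge\delta$ for some $\delta>0$. Thus $v_j=w\psi$, with $\psi=v_j/\max(w,\delta)\in X\cap L^\infty$. Truncating smooth approximations of $\psi$, we obtain Lipschitz functions $\zeta_i$, bounded in $X$ and in $L^\infty$, which tend to $\psi$ in $L^2(\nu)$. Then $w\zeta_i$ is bounded in $X_m$ and tends to $v_j$ in $L^2(\nu)$. Hence $v_j\in V$.

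The last assertion is the case $f=1$, $u=w$.
\end{proof}

For any Robin pair $m$ and $|f|\le1$, the functions $u=R_mf$ and $w=w_m$ satisfy \eqref{wr}: test their equations with $w\zeta$ and $u\zeta$ respectively, and subtract. In view of Lemmas \ref{sub} and \ref{uniq},
\begin{equation}\label{same}
m\text{ and }m[w_m]\text{ have the same resolvent and the same }\theta.
\end{equation}

\begin{Proposition}\label{cont}
Let $m_k=(\theta_k,\mu_k)$ be Robin pairs with $w_{m_k}\rightharpoonup w$ in $X$. Then $\theta_k\to1-w/Pw$ weakly$^*$, and $R_{m_k}\to R_{m[w]}$ in the operator norm of $L^2(\Omega)$.
\end{Proposition}

\begin{proof}
Write $w_k=w_{m_k}$. By Lemma \ref{poinc}, $Pw_k\to Pw>0$ locally uniformly outside $\Ob$. The first assertion follows, since $\theta_k=1-w_k/Pw_k$.

Let $|f|\le1$ and $u_k=R_{m_k}f$. Along a subsequence, $u_k\rightharpoonup u$ in $X$, and $|u|\le w$. The pair $(u_k,w_k)$ satisfies \eqref{wr}, whose left-hand side equals
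$$\frac12\iint_QK(x,y)\big(u_k(x)w_k(y)-u_k(y)w_k(x)\big)(\zeta(x)-\zeta(y))\,dxdy.$$
The middle factor is bounded in modulus by $|u_k(x)-u_k(y)|+|w_k(x)-w_k(y)|$. So the region $|x-y|<\delta$ contributes $O(\delta^{1-s})$, uniformly in $k$. On the rest of $Q$ the function $K(x,y)(\zeta(x)-\zeta(y))$ is integrable, while $u_k(x)w_k(y)\to u(x)w(y)$ weakly$^*$ in $L^\infty(\R^{2n})$. Hence $(u,w)$ satisfies \eqref{wr}, and $u=R_{m[w]}f$.

By Lemma \ref{poinc} and density, $R_{m_k}\to R_{m[w]}$ strongly on $L^2(\Omega)$. If $f_k\rightharpoonup f$ in $L^2(\Omega)$, self-adjointness gives $R_{m_k}f_k\rightharpoonup R_{m[w]}f$. This convergence is strong in $L^2(\Omega)$, because the sequence is bounded in $X$. As $R_{m[w]}$ is compact, convergence in norm follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first statement follows from the compactness of $\W$ and Proposition \ref{cont}. Let $\mathcal C\subset\W$ be the weak closure of the set of functions $w_D$, with $D$ a finite union of open cubes. By \eqref{same}, Proposition \ref{cont} and metrizability, the second statement follows once we show that $\mathcal C=\W$.

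\emph{Step 1: $w_{b\nu}\in\mathcal C$ whenever $0\le b\in L^\infty(\Omega^c)$.} Suppose first that $b$ has compact support outside $\Ob$, and define $\theta$ by $\frac{\theta}{1-\theta}I\,dx=b\,d\nu$. In each cube $S$ of a grid of side $1/k$, place a concentric open cube of volume $\int_S\theta$. For large $k$ their union $D_k$ lies in a fixed compact set outside $\Ob$, and $\chi_{D_k}\to\theta$ weakly$^*$. Let $w$ be a weak limit point of $w_k=w_{D_k}$. For $v\in X$ we have $v\chi_{D_k}\in Y$ and $v-v\chi_{D_k}\in X_{D_k}$, so $\sigma_{w_k}(v)=\int_{D_k}I\,(Pw_k)\,v$. Since $w=(1-\theta)Pw$ by Proposition \ref{cont}, in the limit
$$\sigma_w(v)=\int\theta I\,(Pw)\,v\,dx=\int bwv\,d\nu.$$
Thus $w=w_{b\nu}$. For general $b$, restrict it to compact sets exhausting $\R^n\setminus\Ob$ and pass to the weak limit in \eqref{res}, using $X\subset L^2(\nu)$.

\emph{Step 2: these functions are weakly dense in $\W$.} Let $w\in\W$ and $p=1-w$, so that $\langle p,v\rangle=\sigma_w(v)$. Let $p_j$ minimize $\|v\|^2+j\int_{\Omega^c}(v-p)^2d\nu$ in $X$. Then $p_j\ge0$ and
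\begin{equation}\label{pen}
\langle p_j,v\rangle=j\int_{\Omega^c}(p-p_j)v\,d\nu\qquad\text{for all }v\in X.
\end{equation}
For $z=(p_j-p)_+$ we get $\|z\|^2\le\langle p_j-p,z\rangle\le0$. Hence $0\le p_j\le p\le1$. By minimality,
$$\|p_j\|^2+j\int_{\Omega^c}(p_j-p)^2d\nu\le\|p\|^2.$$
So every weak limit point $p'$ of the $p_j$ has $p'-p\in X_0$. Both $p'$ and $p$ are orthogonal to $X_0$, and therefore $p_j\rightharpoonup p$. Put
$$w_j=1-\Big(1-\frac1j\Big)p_j\ge\frac1j,\qquad b_j=(j-1)\frac{p-p_j}{w_j}\chi_{\Omega^c}.$$
Each $b_j$ is nonnegative and bounded, and \eqref{pen} reads $\langle w_j,v\rangle+\int b_jw_jv\,d\nu=\int_\Omega v$. Thus $w_j=w_{b_j\nu}$, and $w_j\rightharpoonup w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
If the $D_k$ diffuse to zero, every limit pair has $\theta=0$. Testing \eqref{robin} with a minimizer for $\lambda_*$ gives $\lambda_1(0,\mu)\le\lambda_*$.

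Conversely, let $\mu_\infty$ be the measure that is zero on polar subsets of $\partial\Omega$ and infinite on all the others. Then $\lambda_1(0,\mu_\infty)=\lambda_*$. Let $w_*$ be the torsion function of this pair. For $0\le t\le1$, the function $w_t=1-t+tw_*$ belongs to $\W$ and satisfies $w_t=Pw_t$ outside $\Ob$. So $m[w_t]$ has $\theta=0$. By Lemma \ref{uniq} and Proposition \ref{cont}, its first eigenvalue is continuous in $t$. It equals $0$ at $t=0$ and, by \eqref{same}, $\lambda_*$ at $t=1$. By Theorem \ref{T3}, each of its values is the limit of $\lambda_1(D_k)$ for some sequence with $\chi_{D_k}\to0$ weakly$^*$, and such a sequence diffuses to zero. The assertions on $\lambda_*$ were proved together with \eqref{star}.
\end{proof}

\end{document}
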